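\documentclass[aps,prl,preprint]{revtex4-1}

\usepackage{amsmath,amssymb,bm}

\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Limits and Optimal Landscapes for Vector Chromatography of Suspended Particles in Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theory of vector chromatography that holds at every P\'eclet number and does not assume local equilibrium across the channel. It supplements the partition ratio $\cK$ with one geometric parameter, the largest slope $S$ of the surfaces that enclose a fixed fraction of the equilibrium distribution. For 1D-periodic landscapes, we prove that the Fick-Jacobs expression for the migration angle has an error of order $S^2$, with an explicit constant that is independent of the driving force. We then determine the set of migration velocities that 1D- and 2D-periodic landscapes can produce. This set is a disk, and the deflection angle obeys $\sin|\Delta\theta|\le(1-m)/(1+m)$ with $m=4\cK/[(1+\cK)^2(1+S^2)]$, a limit that fine stripes approach. We also prove that, when the mean force is bounded, a symmetric trapezoid maximizes the Fick-Jacobs deflection among all 1D profiles. Finally, we apply these results to published experiments with colloids driven over shallow grooves.
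\end{abstract}

\maketitle

Micro-fabrication makes it possible to design the landscape that a particle experiences in a separation device, and periodic designs have been particularly successful. Arrays of entropic traps, for example, sort molecules by their speed~\cite{Han}. In vector chromatography (VC)~\cite{Dorfman}, species are instead sorted by their direction of motion, either over oblique stripes~\cite{Kralj,Inglis} or through two-dimensional (2D) lattices of traps~\cite{Korda}. For one-dimensional (1D) periodic systems, Bernate and Drazer~\cite{Bernate} expressed the migration angle in terms of the free energy of the cross-section, identified the P\'eclet number and the partition ratio as the governing parameters, and compared several landscapes. Their result rests on the Fick-Jacobs (FJ) approximation~\cite{Zwanzig}, whose premise of transverse equilibrium fails under strong forcing~\cite{Burada}. Corrections have been obtained by asymptotic expansion~\cite{Laachi,Martens}, and in much detail at zero force~\cite{Bradley,Mangeat}. Rigorous estimates are also available for the distributions and paths of projected dynamics, in terms of transverse relaxation constants~\cite{Legoll,Hartmann}. In 2D lattices, the deflection has been studied by simulation~\cite{Lacasta}, by perturbation theory~\cite{Gleeson} and in solvable deterministic models~\cite{Herrmann}. General inequalities for driven transport are known as well, but they either ignore the height of the barriers~\cite{Dechant} or require the extreme values of the unknown steady current~\cite{Guo}. The shape of the potential has been optimized for temperature ratchets~\cite{Berger} and, numerically, within a biharmonic family of fixed height~\cite{Aghion}. To our knowledge, however, there is no explicit error bound for the FJ angle that covers all forces, and the largest deflection that barriers of a given height can produce is not known. In this letter, we obtain both from the full Smoluchowski equation. We also find the optimal 1D landscape when the steepness of the barriers is limited, and we evaluate the bounds for the experiments of Ref.~\cite{Bernate}.

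Consider a dilute suspension in a channel $z_-(\bm r)<z<z_+(\bm r)$, with $\bm r=(x,y)$. The particles are subject to a potential $V(\bm r,z)$ and to a constant force $\bm F$ in the $xy$ plane. The walls and the potential are smooth and periodic in $\bm r$, and profiles with corners are understood as limits of rounded ones. As in the main result of Ref.~\cite{Bernate}, the mobility $M$ is a constant. We choose units in which $M$, $k_BT$ and the period $\ell_x$ are equal to one. The steady probability density $P>0$, normalized in a unit cell, satisfies
\begin{equation}
\nabla\cdot(P\bm v)=0,\qquad \bm v=\bm F-\bm w,\qquad \bm w=\nabla\ln\left(Pe^{V}\right),
\label{smol}
\end{equation}
with no flux through the walls. Let $\av{\cdot}$ denote the average with weight $P$, and $\parallel$ the in-plane components. The migration velocity is $\bm U=\av{\bm v_\parallel}$, the retardation is $\bm W=\bm F-\bm U=\av{\bm w_\parallel}$, and the deflection angle $\Delta\theta$ is the angle between $\bm U$ and $\bm F$. Integration by parts shows that $\av{\bm v\cdot\nabla\phi}=0$ for any periodic $\phi$. In particular $\av{\bm v\cdot\bm w}=0$, which gives the usual balance between work and dissipation~\cite{Seifert} in two equivalent forms,
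\begin{equation}
\av{|\bm v|^2}=\bm F\cdot\bm U,\qquad \av{|\bm w|^2}=\bm F\cdot\bm W .
\label{diss}
\end{equation}

The free energy of the cross-section is $\cA(\bm r)=-\ln\int e^{-V}dz$, and the partition ratio is $\cK=\exp(\max\cA-\min\cA)$. In order to eliminate $z$ without approximation, we use the cumulative equilibrium distribution as the vertical coordinate, a transformation familiar in statistics~\cite{Rosenblatt}. Specifically, we define surfaces $z=Z(\bm r,c)$, with $0\le c\le1$, and their slopes by
\begin{equation}
\int_{z_-}^{Z(\bm r,c)}e^{\cA-V}dz=c,\qquad \bm s=\nabla_\parallel Z,\qquad S=\max|\bm s| .
\label{slope}
\end{equation}
Like $\cK$, the slope $S$ is an equilibrium property. In a purely entropic channel it is the largest slope of the walls. For particles settled on a relief $h(\bm r)$, with a vertical distribution that depends only on $z-h$, it is $\max|\nabla h|$. For $V=V_1(\bm r)+V_2(z)$ between flat walls it vanishes. The marginal density $\cP=\int P\,dz$ can now be written as $e^{\cA}\cP=\int_0^1(Pe^V)|_{z=Z}\,dc$. Differentiating under the integral sign we obtain the exact relation
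\begin{equation}
\nabla_\parallel\left(e^{\cA}\cP\right)=e^{\cA}\int P\,(\bm w_\parallel+\bm s\,w_z)\,dz .
\label{proj}
\end{equation}
The FJ approximation consists in dropping the term $\bm s\,w_z$. We shall keep this term and control it with Eq.~(\ref{diss}).

Let us first assume that the system is uniform along $y$, and measure the angles $\theta$ of $\bm U$ and $\theta_F$ of $\bm F$ from the $x$ axis. In our units the P\'eclet number is $\Pe=F_x>0$. The normalized force is $f=\Pe/G$, where $G=\max|\cA'|$ is the largest mean force. Since $v_y=F_y$, we have
\begin{equation}
\tan\theta=R\tan\theta_F,\qquad R=\Pe/U_x .
\end{equation}
Here $U_x>0$ by Eq.~(\ref{diss}), because $v_x=v_z=0$ is incompatible with a periodic $P$. The flux through every cross-section equals $U_x$, so the local mean velocity is $u=U_x/\cP$. We set $q=\Pe/u$, so that $R=\int q\,dx$, where integrals over $x$ extend over one period. Equation~(\ref{proj}) becomes
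\begin{equation}
q'=(\Pe-\cA'-b)\,q-\Pe,\qquad b(x)=\frac1{\cP}\int P\,s\,v_z\,dz .
\label{q}
\end{equation}
For $b=0$ we recover the result of Ref.~\cite{Bernate}, which is Stratonovich's formula~\cite{Risken} applied to the free energy,
\begin{equation}
R_0=\int\tilde q\,dx,\qquad \tilde q(x)=\Pe\int_0^\infty e^{\cA(x)-\cA(x-\xi)-\Pe\,\xi}\,d\xi .
\label{R0}
\end{equation}
Note that $R_0\ge1$ by Jensen's inequality. The function $\tilde q$, which also appears in the theory of dispersion in tilted potentials~\cite{Reimann}, solves the adjoint equation $-\tilde q\,'=(\Pe-\cA')\tilde q-\Pe$. The product $Y=q\tilde q/\Pe=\tilde q/u$ therefore satisfies
\begin{equation}
Y'=q-\tilde q-bY,\qquad\text{and hence}\qquad R-R_0=\int bY\,dx .
\label{Y}
\end{equation}

It remains to bound $b$, and we may assume $S>0$. Let $B=\int b\,dx$ and $\bar u=\int u\,dx$. Dividing Eq.~(\ref{q}) by $q$ and integrating gives $\bar u+B=\Pe$. On the other hand, Eq.~(\ref{diss}) and the Cauchy-Schwarz inequality in each cross-section give $\Pe\,U_x=\av{v_x^2+v_z^2}\ge\int\cP\,(u^2+b^2/S^2)\,dx$. After division by $U_x$, this reads $\int(b^2/u)\,dx\le S^2B$. It follows that $B\ge0$ and $B^2\le\bar u\int(b^2/u)\,dx\le S^2\bar uB$, so that
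\begin{equation}
\int\frac{b^2}{u}\,dx\le S^4\bar u,\qquad \bar u\le\Pe .
\label{b}
\end{equation}
Now let $I=\int|b|Y\,dx$. Equations~(\ref{Y}) and (\ref{b}) imply
\begin{equation}
|R-R_0|\le I,\qquad I^2\le S^4\,\bar u\int Y\tilde q\,dx .
\label{I}
\end{equation}
The last integral can be estimated in two ways. First, it is at most $R\,(\max\tilde q)^2/\Pe$. Here $R\le R_0(R_0+I)$, and Eq.~(\ref{R0}) shows that $\tilde q\le\cK$ and, if $f>1$, that $\tilde q\le f/(f-1)$. Second, it is at most $R_0\max Y$. Since $\int uY\,dx=R_0$, we have $\min Y\le R_0/\bar u$. Moreover, by Eq.~(\ref{Y}),
\[
\max Y-\min Y\le\tfrac12\int|Y'|\,dx\le\tfrac12(R+R_0+I)\le R_0+I,
\]
and thus $\bar u\max Y\le(1+\Pe)(R_0+I)$. Together, these estimates give $I^2\le S^4\Lambda^2R_0(R_0+I)$, with $\Lambda$ defined below. Solving this quadratic inequality, we obtain our first result. \emph{For every 1D-periodic system and every driving force,}
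\begin{equation}
\left|\frac{R}{R_0}-1\right|\le\Lambda S^2+\Lambda^2S^4,\qquad
\Lambda=\min\left\{\cK,\ \sqrt{1+\Pe},\ \frac{f}{f-1}\right\},
\label{error}
\end{equation}
\emph{where the last entry is omitted if $f\le1$.}

The error is thus of second order in the slope, uniformly in the force. In fact, $\Lambda$ remains moderate even when $\cK$ is exponentially large. If $f\ge1+G^{-1/2}$ then $f/(f-1)\le1+\sqrt G$, and otherwise $1+\Pe\le1+\sqrt G+G$. Therefore, at all forces,
\begin{equation}
\Lambda\le\min\{\cK,\,1+\sqrt G\}.
\label{uniform}
\end{equation}
Notably, no transverse relaxation time enters these bounds. The FJ angle is accurate in a gently sloping device even when the particles cross a period too quickly to equilibrate. The order $S^2$ cannot be improved, and neither can its coefficient as $\Pe\to0$, because $R/R_0\to1+S^2$ in a thin zigzag channel [see Eq.~(\ref{thin})]. We do not claim that $\Lambda$ is optimal at large $\Pe$.

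We now turn to arbitrary patterns, periodic in one or two directions, with slopes of any size. Let $\omega=\exp(\cA-\min\cA)$, so that $1\le\omega\le\cK$. Integrating Eq.~(\ref{proj}) over the unit cell gives $\av{\omega(\bm w_\parallel+\bm s\,w_z)}=0$. Then, for any constant $\gamma$,
\[
\bm W=\av{(1-\gamma\omega)\,\bm w_\parallel-\gamma\omega\,\bm s\,w_z}.
\]
Projecting on the direction of $\bm W$, and using the Cauchy-Schwarz inequality and Eq.~(\ref{diss}), we find
\begin{equation}
|\bm W|^2\le\av{(1-\gamma\omega)^2+\gamma^2\omega^2S^2}\,\bm F\cdot\bm W .
\end{equation}
For $\gamma=2/[(1+\cK)(1+S^2)]$, the quantity being averaged is $1-4\omega(1+\cK-\omega)/[(1+\cK)^2(1+S^2)]$. Since $\omega(1+\cK-\omega)\ge\cK$, we conclude that $|\bm W|^2\le(1-m)\bm F\cdot\bm W$, with $m$ given below. This is our second result. \emph{For every periodic system and every driving force, the migration velocity lies in the disk}
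\begin{equation}
\left|\bm U-\frac{1+m}{2}\bm F\right|\le\frac{1-m}{2}|\bm F|,\qquad
m=\frac{4\cK}{(1+\cK)^2(1+S^2)} .
\label{disk}
\end{equation}
In particular, the mobility along the force, $\bm F\cdot\bm U/|\bm F|^2$, is never smaller than $m$. The tangents to the disk from the origin give
\begin{equation}
|\Delta\theta|\le\arcsin\frac{1-m}{1+m}.
\label{angle}
\end{equation}

These bounds are sharp. Consider a channel of uniform thickness that follows a relief $h(x)$, with a potential that depends only on $x$. We show in the supplementary information that, as the thickness and $\Pe$ tend to zero,
\begin{equation}
R\to\int e^{-\cA}dx\int e^{\cA}\left(1+h'^2\right)dx .
\label{thin}
\end{equation}
The limit $\Pe\to0$ can be reached at any given force by shrinking the pattern. If $\cA$ approaches a symmetric square wave and $h$ approaches a zigzag with slopes $\pm S$, the right-hand side tends to $1/m$. Smaller amplitudes and slopes give all values between $1$ and $1/m$. Stripes with unit normal $\bm n$ produce $\bm U=\bm F-(1-1/R)(\bm F\cdot\bm n)\bm n$, which traces the circle with diameter from $\bm F/R$ to $\bm F$ as $\bm n$ rotates. Therefore, \emph{the disk (\ref{disk}) is exactly the closure of the set of velocities attainable with partition ratio at most $\cK$ and slope at most $S$.} The limiting angle is approached by stripes with $\tan\theta_F=\sqrt m$, and no 2D lattice can exceed it, with or without directional locking. For $S=0$, its sine is $(\cK-1)^2/(\cK^2+6\cK+1)$, which gives $3.4^\circ$ for $\cK=2$ and $30^\circ$ for $\cK=10$.

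Two special cases of Eq.~(\ref{disk}) correspond to known results. For $m=0$ it reduces to the entropic bound $|\bm U|^2\le\bm F\cdot\bm U$~\cite{Dechant}. For $S=0$ and $\bm F\to0$, the problem is one of conduction in a composite. In that case the bound follows from Wiener's bounds and the Kantorovich inequality, and disks of attainable fluxes realized by laminates are familiar from homogenization theory~\cite{Tartar,Milton}. Those arguments apply to linear response. Equation~(\ref{disk}) shows that driving the system arbitrarily far from equilibrium does not enlarge the attainable set.

In practice the barriers cannot be made arbitrarily steep, and we therefore ask which 1D profile maximizes $R_0$ when both $L=\ln\cK$ and the bound $|\cA'|\le G$ are prescribed. One of the examples in Ref.~\cite{Bernate} is the dichotomous potential with linear transitions (LTD), in which two plateaus are joined by ramps of width $\delta$. Our third result, proved in the supplementary information, is that this family contains the global optimum. \emph{Among all profiles with one barrier per period, the LTD potential with equal plateaus and $\delta=L/G$ maximizes $R_0$ at every $\Pe$. The maximum is}
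\begin{equation}
R_*=1+\frac{2}{\Pe\,\sinh(\Pe/2)}\int_0^L\cosh\lambda\left[(L-\lambda)\cosh\!\left(\frac{\Pe}{2}-f\lambda\right)-\frac{\sinh f(L-\lambda)}{f}\right]d\lambda .
\label{star}
\end{equation}
\emph{Furthermore, among all profiles with given $\cK$ and $f$, with any period and any number of barriers, the maximum of $R_0$ is}
\begin{equation}
\max_{\Pe\,\ge\,2fL}R_*(\cK,f,\Pe).
\label{global}
\end{equation}
Ratchet-like asymmetry, intermediate terraces and secondary barriers thus bring no gain over the best LTD potential, and the design problem reduces to choosing its period. By Eq.~(\ref{error}), the exact $R$ can exceed these maxima at most by the factor $1+\Lambda S^2+\Lambda^2S^4$. Letting $G\to\infty$ in Eq.~(\ref{star}) shows that every single-barrier profile satisfies
\begin{equation}
R_0\le1+\frac{(\cK-1)^2}{\cK}\,\frac{\tanh(\Pe/4)}{\Pe}.
\end{equation}
In the deterministic limit, $\Pe\to\infty$ at fixed $\delta$ and $f>1$, Eq.~(\ref{star}) tends to $1+2\delta/(f^2-1)$, in agreement with Ref.~\cite{Bernate}. The proof also settles the role of temperature. Heating was found in Ref.~\cite{Bernate} to reduce the deflection in an energetic LTD potential, and Eq.~(\ref{temp}) below shows that $R_0$ is a nonincreasing function of temperature in every purely energetic 1D landscape.

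Finally, we consider the experiments of Ref.~\cite{Bernate}, in which gravity drove colloids over grooves 65~nm deep with a period of 20~$\mu$m. The data for 4.32~$\mu$m silica spheres were fitted with $\delta=0.10$. If we model the relief felt by these particles by the fitted ramps, 2.0~$\mu$m wide, then $S=0.0325$. For any buoyant density up to 1.5~g/cm$^3$ we have $L<10$ at room temperature, so that $G<100$ and $\Lambda<11$. Equation~(\ref{error}) then guarantees that, within this model, the FJ value of $\tan\theta$ is correct to 1.2\% at every tilt, and that $\theta$ is correct to $0.35^\circ$. A constant vertical mobility $M_\perp\ne M$ is absorbed by rescaling $z$, which multiplies $S^2$ by $M/M_\perp$. Even for $M/M_\perp=5$ the error stays below $2^\circ$. For the 2.14~$\mu$m silica spheres, a nominal buoyant density of 1~g/cm$^3$ gives $\cK\approx2.2$, and Eq.~(\ref{angle}) limits their deflection to about $4.5^\circ$. No other pattern of the same depth and slope, and no other in-plane force, could deflect them further. Our analysis does not include position-dependent mobilities or interactions between particles, and Eq.~(\ref{error}) gives no information for channels with vertical steps. Within these limits, equilibrium properties alone bound the error of the 1D description and fix the largest deflection that a planar device can achieve.

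\section*{Supplementary information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\emph{Thin channels.} Let $h(x)<z<h(x)+\eta$ and $V=V(x)$, with $h$ and $V$ smooth and fixed. Then $s=h'$, and we may take $\cA=V$, since an additive constant plays no role. Set $\psi=e^{\cA}h'$. Integrating Eq.~(\ref{proj}) gives
\[
\Pe\int e^{\cA}\cP\,dx=U_x\int e^{\cA}dx+\av{\psi v_z}.
\]
The identity $\av{\bm v\cdot\nabla\phi}=0$ with $\phi=(z-h)\psi$ gives $\av{\psi v_z}=U_x\int\psi h'dx-\av{(z-h)\psi'v_x}$. By Eq.~(\ref{diss}), the last average is at most $\eta\max|\psi'|\,U_x\sqrt R$ in magnitude, and $R\le1/m$ by Eq.~(\ref{disk}). Hence, uniformly in $\Pe$,
\begin{equation}
R\int e^{\cA}\cP\,dx=\int e^{\cA}(1+h'^2)\,dx+O(\eta).
\end{equation}
Moreover, $\av{|\bm w|^2}\le\Pe^2$, so Eq.~(\ref{proj}) implies $\int|(e^{\cA}\cP)'|\,dx=O(\Pe)$, uniformly in $\eta$. By normalization, $e^{\cA}\cP\to1/\int e^{-\cA}dx$ as $\Pe\to0$, and Eq.~(\ref{thin}) follows.

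\emph{Profiles with one barrier.} Let $\cA$ rise monotonically from $0$ to $L$ and return monotonically to $0$ in each period, with $|\cA'|\le G$ and plateaus allowed. Equation~(\ref{R0}) says that $R_0$ is the expectation of $e^D$, where $D=\cA(x+\xi)-\cA(x)$, $x$ is uniform, and $\xi$ is exponential with rate $\Pe$. The mean of $D$ is zero. We use the decomposition into level sets
\begin{equation}
e^D-1-D=\iint\limits_{0<\mu<\nu<L}\left[e^{\nu-\mu}\,\bm 1_{\cA(x)<\mu,\ \cA(x+\xi)>\nu}+e^{\mu-\nu}\,\bm 1_{\cA(x)>\nu,\ \cA(x+\xi)<\mu}\right]d\mu\,d\nu ,
\label{layer}
\end{equation}
which is verified by direct integration for each sign of $D$. Let $E(a)=1-e^{-\Pe\,a}$. For two disjoint arcs of the periodic cell, with lengths $a_1$ and $a_2$, the probability that $x$ lies in the first and $x+\xi$ in the second is $e^{-\Pe\,d}E(a_1)E(a_2)/[\Pe\,E(1)]$, where $d$ is the forward gap between them. The sets $\{\cA<\mu\}$ and $\{\cA>\nu\}$ are such arcs, and both gaps are at least $(\nu-\mu)/G$. Thus, if $a(\mu)$ is the length of $\{\cA<\mu\}$,
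\begin{equation}
R_0-1\le\iint\limits_{0<\mu<\nu<L}\frac{2\cosh(\nu-\mu)\,e^{-f(\nu-\mu)}}{\Pe\,E(1)}\,H(\mu,\nu)\,d\mu\,d\nu,
\label{H}
\end{equation}
where $H(\mu,\nu)=E(a(\mu))\,E(1-a(\nu))$. Equality holds for LTD potentials with slopes $\pm G$.

Write $a(\mu)=\epsilon+2\mu/G+j(\mu)$, with $\epsilon=1/2-L/G$. The slope bound makes $j$ nondecreasing, and $j=0$ for the symmetric LTD potential. With $\alpha_1=\epsilon+2\mu/G$ and $\alpha_2=\epsilon+2(L-\nu)/G$, we have $H=E(\alpha_1+j(\mu))\,E(\alpha_2-j(\nu))$. The function
\[
E(\alpha_1+t)E(\alpha_2-t)=1+e^{-\Pe(\alpha_1+\alpha_2)}-e^{-\Pe(\alpha_1+t)}-e^{-\Pe(\alpha_2-t)}
\]
is concave in $t$. Its slope at $t=0$ is $\kappa=\Pe\,(e^{-\Pe\,\alpha_1}-e^{-\Pe\,\alpha_2})$, which is nonnegative when $\mu+\nu\le L$. For such a pair and its mirror image, the monotonicity of $j$ and concavity give
\begin{align*}
H(\mu,\nu)&\le E(\alpha_1+j(\mu))\,E(\alpha_2-j(\mu))\le E(\alpha_1)E(\alpha_2)+\kappa\,j(\mu),\\
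H(L-\nu,L-\mu)&\le E(\alpha_1-j(L-\mu))\,E(\alpha_2+j(L-\mu))\le E(\alpha_1)E(\alpha_2)-\kappa\,j(L-\mu).
\end{align*}
The two pairs have the same weight in Eq.~(\ref{H}), and $j(\mu)\le j(L-\mu)$ because $\mu<L/2$. The integral is therefore largest for $j=0$, which proves optimality. In that case,
\[
e^{-f(\nu-\mu)}E(\alpha_1)E(\alpha_2)=2e^{-\Pe/2}\left[\cosh\left(\Pe/2-f(\nu-\mu)\right)-\cosh f(L-\mu-\nu)\right].
\]
Integrating over $\mu$ at fixed $\lambda=\nu-\mu$ yields Eq.~(\ref{star}).

\emph{Dependence on temperature.} From here on we rescale $x$ so that the driving force is one. The period is then $\Pe$, the slope bound is $G=1/f$, and $q$ denotes the FJ solution ($b=0$). If the temperature is multiplied by $T$ with the landscape held fixed, $q$ and $\tilde q$ are the positive periodic solutions of
\[
Tq'=(1-\cA')q-1,\qquad -T\tilde q\,'=(1-\cA')\tilde q-1 ,
\]
and $R_0=\overline{q}$, where the bar is the mean over a period. Differentiating the first equation with respect to $T$, multiplying by $\tilde q$ and averaging gives $dR_0/dT=\overline{\tilde qq'}=\frac12\overline{q\tilde q\,[\ln(q/\tilde q)]'}$. Since $T(q\tilde q)'=q-\tilde q$, an integration by parts leads to
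\begin{equation}
\frac{dR_0}{dT}=-\frac1{2T}\,\overline{(q-\tilde q)\ln(q/\tilde q)}\le0 .
\label{temp}
\end{equation}
The dilation $\cA(x)\to\sigma\cA(x/\sigma)$ preserves the slopes and is equivalent to setting $T=1/\sigma$. For $\sigma\ge1$, it therefore cannot decrease $R_0$.

\emph{Arbitrary profiles.} To prove Eq.~(\ref{global}) we use two devices from planar optimal control, namely cutting an orbit at its self-intersections~\cite{Artstein} and comparing line integrals along nested orbits~\cite{Miele}. Let $T=1$, $0\le\cA\le L$ and $|\cA'|\le G$. Because $R_0$ is continuous under uniform convergence, we may assume that $\cA$ is piecewise linear with no flat pieces. Define $\zeta=\cA+\ln q$, so that
\begin{equation}
e^{\zeta(x)}=\int_0^\infty e^{\cA(x+\xi)-\xi}d\xi,\qquad \zeta'=1-\frac1q .
\label{zeta}
\end{equation}
The integral shows that $0<\zeta<L$ and $(1-G)q<1<(1+G)q$. On each linear piece $q=1$ at most once. A period thus consists of finitely many arcs on which $\zeta$ alternately rises ($q\ge1$) and falls ($q\le1$), with $q=1$ at their ends.

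Suppose that there are more than two arcs, and choose one whose range $[\zeta_1,\zeta_2]$ is shortest. Its two neighbors cover this range and lie on the same side of $q=1$. One has $q=1$ at $\zeta_1$ and the other has $q=1$ at $\zeta_2$, so their graphs $q(\zeta)$ meet. At the two corresponding values of $x$, both $q$ and $\cA$ coincide. Cutting there produces two admissible periodic profiles, each with fewer arcs. By uniqueness of the periodic solution, each inherits its $q$ from the original profile, whose $R_0$ is therefore a weighted mean of theirs. By induction, it suffices to consider orbits with two arcs, which run between a minimum $\zeta_1$ and a maximum $\zeta_2$.

For such an orbit, define
\[
\Phi_\pm(q)=\int_1^q\frac{(t-1)\,dt}{t\,[(1\mp G)t-1]},\qquad\text{so that}\qquad
\left[\zeta-\Phi_\pm(q)\right]'=(q-1)\,\frac{\cA'\mp G}{(1\mp G)q-1}.
\]
The last fraction is nonnegative. Both functions $\zeta-\Phi_\pm$ therefore rise and fall with $\zeta$, and they equal $\zeta$ at its turning points. The orbit thus lies in the region
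\begin{equation}
\max\{\zeta_1+\Phi_-(q),\ \ln q\}\le\zeta\le\min\{\zeta_2+\Phi_+(q),\ L+\ln q\}.
\label{lens}
\end{equation}
The functions $\Phi_-$ and $-\Phi_+$ vanish at $q=1$ and increase away from it, and their sum diverges at both ends of the allowed range of $q$. The region is hence a compact lens, with its tips possibly cut off by $\cA=0$ and $\cA=L$. Its section at each $\zeta\in[\zeta_1,\zeta_2]$ is an interval containing $q=1$.

The boundary of this region is itself an orbit. Its lower side is a ramp $\cA'=-G$, on which $q'>0$. The cut $\cA=0$, if present, is a plateau with $q'=q-1>0$. Its upper side is a ramp $\cA'=G$, on which $q'<0$. The cut $\cA=L$, if present, is a plateau with $q'=q-1<0$. These pieces are traversed in this order, each over a finite length, and they form a single-barrier profile of some height $L_1\le L$.

Let $R_0\ge1$ be the value for the original orbit. For either orbit, Eq.~(\ref{zeta}) gives
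\begin{equation}
\oint(q-R_0)\,dx=\int_{\zeta_1}^{\zeta_2}\left[k(q_>)-k(q_<)\right]d\zeta,\qquad k(q)=\frac{q\,(q-R_0)}{q-1},
\end{equation}
where $q_>(\zeta)$ and $q_<(\zeta)$ are the rising and falling branches. On each side of $q=1$ we have $k'=1+(R_0-1)/(q-1)^2>0$. The boundary orbit has the larger $q_>$ and the smaller $q_<$, so its integral is at least that of the original orbit, which is zero. Its mean value of $q$ is therefore at least $R_0$. By the single-barrier result, we may replace it by a symmetric LTD potential of height $L_1$. By Eq.~(\ref{temp}), we may then dilate that potential to height $L$. Neither step lowers $R_0$, so $R_0\le R_*(\cK,f,\Pe)$ for some $\Pe\ge2fL$. Finally, $R_*$ is continuous, exceeds one, and tends to one as $\Pe\to\infty$ at fixed $\cK>1$ and $f$. The maximum in Eq.~(\ref{global}) is therefore attained.

\begin{thebibliography}{99}

\bibitem{Han} J. Han and H. G. Craighead, Science \textbf{288}, 1026 (2000).

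\bibitem{Dorfman} K. D. Dorfman and H. Brenner, J. Colloid Interface Sci. \textbf{238}, 390 (2001).

\bibitem{Kralj} J. G. Kralj, M. T. W. Lis, M. A. Schmidt, and K. F. Jensen, Anal. Chem. \textbf{78}, 5019 (2006).

\bibitem{Inglis} D. W. Inglis, R. Riehn, R. H. Austin, and J. C. Sturm, Appl. Phys. Lett. \textbf{85}, 5093 (2004).

\bibitem{Korda} P. T. Korda, M. B. Taylor, and D. G. Grier, Phys. Rev. Lett. \textbf{89}, 128301 (2002).

\bibitem{Bernate} J. A. Bernate and G. Drazer, Phys. Rev. Lett. \textbf{108}, 214501 (2012); arXiv:1110.2670.

\bibitem{Zwanzig} R. Zwanzig, J. Phys. Chem. \textbf{96}, 3926 (1992).

\bibitem{Burada} P. S. Burada, G. Schmid, D. Reguera, J. M. Rub\'i, and P. H\"anggi, Phys. Rev. E \textbf{75}, 051111 (2007).

\bibitem{Laachi} N. Laachi, M. Kenward, E. Yariv, and K. D. Dorfman, Europhys. Lett. \textbf{80}, 50009 (2007).

\bibitem{Martens} S. Martens, G. Schmid, L. Schimansky-Geier, and P. H\"anggi, Phys. Rev. E \textbf{83}, 051135 (2011).

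\bibitem{Bradley} R. M. Bradley, Phys. Rev. E \textbf{80}, 061142 (2009).

\bibitem{Mangeat} M. Mangeat, T. Gu\'erin, and D. S. Dean, arXiv:1710.02699 (2017).

\bibitem{Legoll} F. Legoll and T. Leli\`evre, Nonlinearity \textbf{23}, 2131 (2010); F. Legoll, T. Leli\`evre, and U. Sharma, arXiv:1809.10498 (2018).

\bibitem{Hartmann} C. Hartmann, L. Neureither, and U. Sharma, arXiv:1911.06081 (2019).

\bibitem{Lacasta} A. M. Lacasta, J. M. Sancho, A. H. Romero, and K. Lindenberg, Phys. Rev. Lett. \textbf{94}, 160601 (2005).

\bibitem{Gleeson} J. P. Gleeson, J. M. Sancho, A. M. Lacasta, and K. Lindenberg, Phys. Rev. E \textbf{73}, 041102 (2006).

\bibitem{Herrmann} J. Herrmann, M. Karweit, and G. Drazer, arXiv:0904.2538 (2009).

\bibitem{Dechant} A. Dechant and S.-i. Sasa, Phys. Rev. E \textbf{97}, 062101 (2018).

\bibitem{Guo} X.-K. Guo and Z. Huang, arXiv:2610.34112 (2026).

\bibitem{Berger} F. Berger, T. Schmiedl, and U. Seifert, Phys. Rev. E \textbf{79}, 031118 (2009).

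\bibitem{Aghion} E. Aghion and S. Das, arXiv:2612.15089 (2026).

\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).

\bibitem{Rosenblatt} M. Rosenblatt, Ann. Math. Stat. \textbf{23}, 470 (1952).

\bibitem{Risken} H. Risken, \emph{The Fokker-Planck Equation}, 2nd ed. (Springer, Berlin, 1996), Chap.~11.

\bibitem{Reimann} P. Reimann, C. Van den Broeck, H. Linke, P. H\"anggi, J. M. Rubi, and A. P\'erez-Madrid, Phys. Rev. E \textbf{65}, 031104 (2002).

\bibitem{Tartar} L. Tartar, \emph{The General Theory of Homogenization} (Springer, Berlin, 2009).

\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites} (Cambridge University Press, Cambridge, 2002).

\bibitem{Artstein} Z. Artstein and I. Bright, SIAM J. Control Optim. \textbf{48}, 4963 (2010).

\bibitem{Miele} A. Miele, in \emph{Optimization Techniques}, edited by G. Leitmann (Academic Press, New York, 1962).

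\end{thebibliography}

\end{document}
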